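\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\nc}{{\rm (NC)}}
\newcommand{\du}{{\rm d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\hf}{{\mathfrak h}}
\newcommand{\mf}{{\mathfrak m}}
\newcommand{\sfr}{{\mathfrak s}}
\newcommand{\zf}{{\mathfrak z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A Short Proof of the Shah--Yadav Theorem\\ on Distal Actions on $\Sub_G$}
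\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected Lie group whose center contains no nontrivial torus, and let $\Sub_G$ be its Chabauty space of
closed subgroups. Shah and Yadav proved that four conditions on an automorphism of $G$ are equivalent: it contracts no
nontrivial discrete cyclic subgroup to the trivial group, it is distal on the closed abelian subgroups, it is distal on
$\Sub_G$, and it lies in a compact subgroup of $\Aut(G)$. We give a short proof, which works for an arbitrary group of
automorphisms. A contracted cyclic subgroup is constructed directly, using the fact that $\ad X$ is a polynomial in
$\Ad(\exp X)$ for most $X$. The proof needs no algebraic groups, no contraction groups and no results about distality on
$G$ itself. We also deduce the known equivalence of the last three conditions for all connected Lie groups.
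\end{abstract}

\section{Introduction}

A group $\Gamma$ of homeomorphisms of a compact metrizable space acts \emph{distally} if two different points can never
be brought together: whenever $\{T_n\}\subset\Gamma$ and the sequences $\{T_n(a)\}$ and $\{T_n(b)\}$ have a common limit,
we have $a=b$. A single homeomorphism is distal if the group it generates acts distally. For the general theory see Ellis
\cite{E} and Auslander \cite{Au}, and for distal actions on Lie groups see Abels \cite{A1,A2}.

The space we consider is $\Sub_G$, whose points are the closed subgroups of a connected Lie group $G$ and whose topology
is that of Chabauty. The automorphism group $\Aut(G)$ acts on it, preserves the subspace $\Sub^a_G$ of abelian subgroups
and fixes the point $\{e\}$. We say that a subgroup $\Gamma$ of $\Aut(G)$ has \emph{property} $\nc$ if there are no
nontrivial discrete cyclic subgroup $A$ of $G$ and sequence $\{T_n\}\subset\Gamma$ with $T_n(A)\to\{e\}$. Here $A$ may be
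finite. For the group generated by one automorphism $T$, this is the condition $T\in\nc$ of Shah and Yadav \cite{SY}.
They only test sequences $\{T^{n_k}\}$ with $n_k\to\infty$ or $n_k\to-\infty$, but this makes no difference, since
$T^{n_k}(A)\to\{e\}$ prevents $\{n_k\}$ from having a constant subsequence.

The main theorem of \cite{SY}, Theorem 4.1 there, concerns groups $G$ with no compact central subgroup of positive
dimension. It says that $T\in\nc$, distality of $T$ on $\Sub^a_G$ and distality of $T$ on $\Sub_G$ are each equivalent to
$T$ lying in a compact subgroup of $\Aut(G)$. The difficulty is to pass from $\nc$ to compactness. Shah and Yadav first
show that $T$ is distal on $G$, using several theorems on contraction groups. They then combine the results of Abels with
Dani's theorem that $\Aut(G)$ is almost algebraic \cite{D1} to reduce to a unipotent automorphism. This automorphism is
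shown to be trivial successively on the nilradical, on the radical, on the preimages of the Iwasawa subgroups $AN$, and
on the compact Levi factors.

The statements about distality were later extended by Chatterjee and Shah \cite{CS} and by Chatterjee, Lekharu and Shah
\cite{CLS}. Between them, these papers treat groups of automorphisms, the space of one-parameter subgroups, and Lie groups
with central tori. They build on \cite{SY} and on the same tools. We know of no proof of the implication from $\nc$ to
compactness other than the original one.

Here we prove the full theorem, for any subgroup $\Gamma$ of $\Aut(G)$, without these reductions (see Theorem
\ref{main}). The main observation is that if automorphisms $T_n$ send a vector $X$ of the Lie algebra to infinity, then
they send $\exp X$ to infinity in $G$, under a mild condition on the eigenvalues of $\ad X$ (see Lemma \ref{escape}). To
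contract a cyclic group we must control all the powers of $\exp X$ at once. If the tangent lines of circle subgroups span
the Lie algebra, we take $\exp X$ of large prime order, so that it has only finitely many powers. Otherwise $G$ carries a
$\Gamma$-invariant length function, and again only finitely many powers matter (see Lemmas \ref{three} and
\ref{length}). Only textbook facts are quoted, and they are listed in Section 2. A short additional argument handles
distality in the presence of a central torus (see Corollary \ref{general}).

Several ingredients have earlier sources. Testing $\nc$ on elements of prime order, and bounding the exponent by means of
a quotient of the group, both occur in the proof of Lemma 3.12 of \cite{SY}, for automorphisms of a special form.
Inverting the exponential map under a condition on the eigenvalues of $\ad X$ is classical; see Lazard and Tits
\cite{LT}. Dividing an unbounded sequence of linear maps by their norms is the familiar device behind Furstenberg's lemma
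\cite{F}. Compactness criteria of a similar kind for sequences of automorphisms, with measures in place of subgroups, were
studied by Dani \cite{D2}.

Throughout, $G$ is a connected Lie group with identity $e$ and Lie algebra $\gf$, and a norm on $\gf$ is fixed.
Eigenvalues are taken over $\C$. We write $\du T$ for the derivative of $T\in\Aut(G)$ at $e$, and $\gen{x}$ for the cyclic
group generated by $x$. A sequence $\{x_n\}$ in $G$ is \emph{bounded} if it stays in a compact set, and $x_n\to\infty$
means that it has no bounded subsequence. We say that $G$ has \emph{no central torus} if it has no compact central subgroup
of positive dimension.

\section{Preliminaries on $\Sub_G$ and on Lie groups}

In this section we record the standard facts needed for Theorem \ref{main}. The space $\Sub_G$ is compact and
metrizable, and $H_n\to H$ in $\Sub_G$ exactly when the following two conditions hold \cite[\S E.1]{BP}:
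\begin{enumerate}
\item[(I)] every limit point of a sequence $\{h_n\}$ with $h_n\in H_n$ lies in $H$;
\item[(II)] every element of $H$ is the limit of such a sequence.
\end{enumerate}
In particular $\Sub^a_G$ is closed in $\Sub_G$. Also, $H_n\to\{e\}$ as soon as each compact subset of $G$ meets
$H_n\setminus\{e\}$ for only finitely many $n$. This is how we shall contradict $\nc$.

From Lie theory we use the following.
\begin{enumerate}
\item[(F1)] The map $T\mapsto\du T$ is a topological isomorphism of $\Aut(G)$, with the compact-open topology, onto a
closed subgroup of $\GL(\gf)$ (\cite[Ch.\ IX]{Ho}; see also \cite[\S1.1]{D3}). As a subgroup $\Gamma$ of $\Aut(G)$ is
closed under inversion, it is therefore relatively compact if and only if $\sup_{T\in\Gamma}\|\du T\|<\infty$.
\item[(F2)] (Cartan, Malcev, Iwasawa.) There is a compact connected subgroup $K$ of $G$ whose inclusion in $G$ is a
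homotopy equivalence \cite[Ch.\ XV]{Ho}.
\item[(F3)] (Levi.) If $\mf$ is an ideal of $\gf$ and $\gf/\mf$ is semisimple, then $\mf$ has a complementary subalgebra
in $\gf$ \cite[App.\ B]{Kn}.
\item[(F4)] (Weyl, Cartan.) Let $\sfr$ be a real simple Lie algebra. Either the simply connected group with Lie algebra
$\sfr$ is compact, or $\ad X$ has a nonzero real eigenvalue for some $X\in\sfr$. The two cases are $\mathfrak p=0$ and
$\mathfrak p\ne0$ in a Cartan decomposition $\sfr=\mathfrak k\oplus\mathfrak p$ \cite[Chs.\ IV and VI]{Kn}.
\end{enumerate}

\section{Escape to infinity and invariant length functions on $G$}

In this section we prove three lemmas. The first transfers divergence from $\gf$ to $G$, and it is the only place where
the hypothesis on the center enters the proof of Theorem \ref{main}. The other two serve to control the powers of an element.

Call $X\in\gf$ \emph{resonant} if two eigenvalues of $\ad X$ differ by a nonzero element of $2\pi i\Z$. For a given $X$,
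the vector $tX$ is resonant for at most countably many $t\in\R$.

\begin{lem}\label{escape}
Suppose that $G$ has no central torus. Let $X\in\gf$ be non-resonant and let $\{T_n\}\subset\Aut(G)$. If
$\|\du T_n(X)\|\to\infty$, then $T_n(\exp X)\to\infty$.
\end{lem}

\begin{proof}
The numbers $e^\lambda$, for the distinct eigenvalues $\lambda$ of $\ad X$, are distinct. So there is a polynomial
$q\in\C[z]$ which at each $e^\lambda$ agrees to order $\dim\gf$ with the branch of the logarithm taking the value
$\lambda$ there. On the generalised $\lambda$-eigenspace we have $\ad X=\lambda+N$ with $N$ nilpotent, and
$q(e^{\lambda+N})=\lambda+N$. Hence $\ad X=q(e^{\ad X})$. Put $X_n=\du T_n(X)$, so that $\exp X_n=T_n(\exp X)$.
Conjugating by $\du T_n$ gives, with the same polynomial for all $n$,
$$
\ad X_n=q(e^{\ad X_n})=q\bigl(\Ad(\exp X_n)\bigr).
$$

Suppose the conclusion fails, and pass to a subsequence for which $\{\exp X_n\}$ is bounded. Then $\{\ad X_n\}$ is
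bounded. Write $X_n=Y_n+Z_n$, with $Z_n$ in the center $\zf=\ker(\ad)$ of $\gf$ and $Y_n$ in a fixed linear complement of
$\zf$. As $\ad$ is injective on this complement, $\{Y_n\}$ is bounded, and hence so is the sequence
$\exp Z_n=\exp X_n\exp(-Y_n)$. The identity component of the center of $G$ is a closed connected abelian subgroup
containing no nontrivial torus, so $\exp$ maps $\zf$ homeomorphically onto it. Therefore $\{Z_n\}$ is bounded. This
contradicts $\|X_n\|\to\infty$.
\end{proof}

Call $X\in\gf$ \emph{periodic} if $\exp X=e$. The next lemma does not involve automorphisms.

\begin{lem}\label{three}
Every connected Lie group $G$ satisfies at least one of the following:
\begin{enumerate}
\item[$(a)$] The periodic vectors span $\gf$.
\item[$(b)$] There is a nonzero continuous homomorphism $\chi:G\to\R$.
\item[$(c)$] For some $X\in\gf$, the map $\ad X$ has a nonzero real eigenvalue.
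\end{enumerate}
\end{lem}

\begin{proof}
The span $\hf$ of the periodic vectors is $\Ad(G)$-invariant, so it is an ideal. It contains the Lie algebra of every
torus in $G$. Hence it contains the Lie algebra of every compact subgroup, because a one-parameter subgroup of a compact Lie
group lies in a torus. Suppose $(a)$ fails, and choose a maximal proper ideal $\mf$ containing $\hf$. Then $\gf/\mf$ is
one-dimensional or simple.

If $\gf/\mf\cong\R$, the quotient map integrates to a nonzero homomorphism $\tilde\chi:\tilde G\to\R$ on the universal
cover of $G$. Let $K$ be as in (F2). Its preimage $\tilde K$ in $\tilde G$ is connected, since $\pi_1(K)\to\pi_1(G)$ is
onto, and its Lie algebra lies in $\hf\subset\mf$. So $\tilde\chi$ vanishes on $\tilde K$, which contains the kernel of
$\tilde G\to G$. Thus $\tilde\chi$ descends to $G$, and $(b)$ holds.

If $\gf/\mf$ is simple, (F3) gives a simple subalgebra $\sfr$ complementary to $\mf$. As $\sfr\not\subset\hf$, it is not
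the Lie algebra of a compact subgroup of $G$. So the simply connected group with Lie algebra $\sfr$ is not compact, and
(F4) gives $(c)$.
\end{proof}

Each of the alternatives $(b)$ and $(c)$ provides an invariant length function.

\begin{lem}\label{length}
Suppose that $G$ satisfies $(b)$ or $(c)$, and let $\Gamma$ be a subgroup of $\Aut(G)$ with property $\nc$. Then there is
a continuous function $\ell:G\to[0,\infty)$, not identically zero on $\exp\gf$, such that
\begin{equation}\label{eq-length}
\ell(T(x^m))=|m|\,\ell(x)\qquad\text{for all }T\in\Gamma,\ x\in G,\ m\in\Z.
\end{equation}
\end{lem}

\begin{proof}
In case $(c)$, let $\ell(x)$ be the maximum of $\bigl|\log|\mu|\bigr|$ over the eigenvalues $\mu$ of $\Ad(x)$. This
function is continuous, and it is positive at $\exp X$ for $X$ as in $(c)$. It satisfies \eqref{eq-length} because
$\Ad(T(x^m))$ is conjugate to $\Ad(x)^m$ by $\du T$.

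In case $(b)$, let $\ell(x)=\sup_{T\in\Gamma}|\chi(T(x))|$. To see that this is finite, suppose that
$|\chi(T_n(x))|\to\infty$ with $T_n\in\Gamma$. Then $\gen{x}$ is infinite and discrete, as some continuous homomorphism
to $\R$ is nonzero at $x$. On $T_n(\gen{x})\setminus\{e\}$ we have $|\chi|\geq|\chi(T_n(x))|$, while $\chi$ is bounded on
compact sets. So $T_n(\gen{x})\to\{e\}$, contrary to $\nc$.

Now $\ell(\exp X)=\sup_{T\in\Gamma}|\du\chi(\du T(X))|$ is a finite nonzero seminorm on $\gf$, so $\ell(y)\to0$ as
$y\to e$. Since $|\ell(xy)-\ell(x)|\leq\ell(y)$, the function $\ell$ is continuous. Finally, \eqref{eq-length} holds
because $\Gamma$ is a group and $\chi$ is a homomorphism.
\end{proof}

\section{Characterisation of groups of automorphisms acting distally on $\Sub_G$}

In this section we prove the main theorem, and then derive a corollary for arbitrary connected Lie groups. Theorem 4.1 of
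\cite{SY} is the case $\Gamma=\{T^n\mid n\in\Z\}$ of the following statement.

\begin{thm}\label{main}
Let $G$ be a connected Lie group with no central torus. For a subgroup $\Gamma$ of $\Aut(G)$, the following are
equivalent:
\begin{enumerate}
\item[$(i)$] $\Gamma$ has property $\nc$.
\item[$(ii)$] The action of $\Gamma$ on $\Sub^a_G$ is distal.
\item[$(iii)$] The action of $\Gamma$ on $\Sub_G$ is distal.
\item[$(iv)$] $\Gamma$ lies in a compact subgroup of $\Aut(G)$.
\end{enumerate}
\end{thm}

The hypothesis on the center cannot be dropped, since every automorphism of a torus belongs to $\nc$
\cite[Remark 3.8]{SY}.

\begin{proof}
Assume $(iv)$, and suppose that $\{T_n(A)\}$ and $\{T_n(B)\}$ have the same limit, where $T_n\in\Gamma$ and
$A,B\in\Sub_G$. Along a subsequence, $T_n\to S$ and $T_n^{-1}\to S^{-1}$ uniformly on compact sets, for some
$S\in\Aut(G)$. By (I) and (II), $T_n(A)\to S(A)$ and $T_n(B)\to S(B)$, so $A=B$. This proves $(iv)\Rightarrow(iii)$. The
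implication $(iii)\Rightarrow(ii)$ is trivial, and $(ii)\Rightarrow(i)$ holds because $\{e\}$ is a fixed point in
$\Sub^a_G$.

Now suppose that $(i)$ holds and $(iv)$ fails. We find a nontrivial discrete cyclic subgroup which is contracted to
$\{e\}$.

\medskip
\noindent{\bf Step 1:} By (F1), there are $T_n\in\Gamma$ with $\|\du T_n\|\to\infty$. Passing to a subsequence, we may
assume that $\du T_n/\|\du T_n\|$ converges to a linear map $P\ne0$. Then $\|\du T_n(X)\|\to\infty$ whenever $P(X)\ne0$,
and Lemma \ref{escape} gives
\begin{equation}\label{eq-escape}
T_n(\exp X)\to\infty\quad\text{for every non-resonant $X$ with }P(X)\ne0.
\end{equation}

\noindent{\bf Step 2:} Suppose that the periodic vectors span $\gf$, and choose a periodic $X$ with $P(X)\ne0$. Since
$e^{\ad X}=\Id$, the eigenvalues of $\ad X$ have the form $2\pi ia_j$ with $a_j\in\Z$. Take a prime $p$ larger than all
$|a_j-a_k|$, and put $x=\exp(X/p)$, so that $x^p=e$. For $0<m<p$, the number $m(a_j-a_k)/p$ is never a nonzero integer,
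so $mX/p$ is non-resonant. By \eqref{eq-escape}, $T_n(x^m)\to\infty$ for $0<m<p$. Hence $\gen{x}$ is a nontrivial finite
group and $T_n(\gen{x})\to\{e\}$. This contradicts $(i)$.

\medskip
\noindent{\bf Step 3:} Suppose that the periodic vectors do not span $\gf$. Lemmas \ref{three} and \ref{length} provide a
function $\ell$. The nonempty open set $\{X\in\gf\mid\ell(\exp X)>0\}$ contains a vector $X$ outside the proper subspace
$\ker P$. Replacing $X$ by $tX$, with $t$ close to $1$ and outside a countable set, we may also assume that $mX$ is
non-resonant for all $m\in\Z$. Put $x=\exp X$.

Let $Q$ be a nonempty compact subset of $G$ and let $M=(\max_Q\ell)/\ell(x)$. By \eqref{eq-length}, $T(x^m)\notin Q$
whenever $T\in\Gamma$ and $|m|>M$. Taking $T=\Id$ shows that $\gen{x}$ is infinite and discrete. For the finitely many $m$
with $0<|m|\leq M$, \eqref{eq-escape} gives $T_n(x^m)\notin Q$ for all large $n$. So $Q$ misses
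$T_n(\gen{x})\setminus\{e\}$ for all large $n$. Thus $T_n(\gen{x})\to\{e\}$, which again contradicts $(i)$.
\end{proof}

Shah and Yadav also obtained the equivalence of $(ii)$--$(iv)$ with no hypothesis on the center, for an automorphism which
is unipotent or lies in the identity component of $\Aut(G)$ \cite[Theorems 4.3 and 4.4]{SY}. Both results are contained in
the following one, which is due to Chatterjee, Lekharu and Shah \cite[Theorem 3.5]{CLS} and extends part of
\cite[Theorem 1.5]{CS}. To deduce it from Theorem \ref{main} we quote two more classical facts. The first is the theorem
of Ellis that every orbit closure of a distal group action on a compact Hausdorff space is minimal (\cite{E}; see also
\cite[Ch.\ 5]{Au}). The second is that a one-parameter subgroup of a Lie group is either closed or dense in a torus
\cite[Ch.\ XVI]{Ho}.

\begin{cor}\label{general}
For every connected Lie group $G$ and every subgroup $\Gamma$ of $\Aut(G)$, the statements $(ii)$--$(iv)$ of Theorem
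\ref{main} are equivalent.
\end{cor}

\begin{proof}
The proof of $(iv)\Rightarrow(iii)\Rightarrow(ii)$ above holds for all $G$. Assume $(ii)$.

\medskip
\noindent{\bf Step 1:} Let $C$ be the largest central torus of $G$. The preimage in $G$ of a central torus of $G/C$ is
compact, connected, nilpotent and normal. It is thus a normal torus, which is central as $G$ is connected. So $G/C$ has no
central torus. Let $B$ be the preimage in $G$ of a discrete cyclic subgroup of $G/C$; it is closed and abelian. If
$T_n\in\Gamma$ and $T_n(B)/C\to\{e\}$, then $T_n(B)\to C=T_n(C)$, so $B=C$ by $(ii)$. Hence the image of $\Gamma$ in
$\Aut(G/C)$ has property $\nc$, and by Theorem \ref{main} it is relatively compact.

\medskip
\noindent{\bf Step 2:} We note that
\begin{equation}\label{eq-dim}
H_n\to H\text{ in }\Sub_G\quad\Longrightarrow\quad\dim H\geq\limsup_n\dim H_n.
\end{equation}
Indeed, if a subsequence of the Lie algebras of the $H_n$ converges to a subspace $V$ in a Grassmannian of $\gf$, then
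$\exp V\subset H$ by (I).

The vectors $X\ne0$ for which $A=\exp(\R X)$ is closed span $\gf$, because the Lie algebra of a torus is spanned by
periodic vectors. By (F1), it suffices to show that each such $X$ has a bounded orbit. Suppose instead that
$\|\du T_n(X)\|\to\infty$ with $T_n\in\Gamma$. We may assume that $T_n(A)\to L$ and that
$\du T_n(X)/\|\du T_n(X)\|\to Y$. By the theorem of Ellis, $A$ lies in the orbit closure of $L$, so $\dim L\leq\dim A=1$
by \eqref{eq-dim}. We have $\exp(\R Y)\subset L$ by (I), and $\exp(\R Y)\subset C$ by Step 1. So the closure $D$ of
$\exp(\R Y)$ is a central circle contained in $L$.

As $D$ is compact and central, the groups $T_n(A)D$ are closed and connected, and they converge to $LD=L$. By
\eqref{eq-dim} they are one-dimensional for large $n$, which forces $T_n(A)=D$. But there are only two isomorphisms from
one circle onto another. So $\du T_n(X)$ takes at most two values for large $n$, a contradiction.
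\end{proof}

We end with an example which shows that the resonance condition, and each alternative in Lemma \ref{three}, is needed.

\begin{example}
Let $G=\C\rtimes\R$, where $t\in\R$ acts as multiplication by $e^{it}$. This group satisfies only $(b)$. If $T$ is
conjugation by $(1,0)$, then
$$
T^n(z,t)=(z+n(1-e^{it}),\,t).
$$
Let $X$ be the vector with $\exp(tX)=(0,t)$. Then $\|\du T^n(X)\|\to\infty$, but $T$ fixes $\exp(2\pi X)$. So Lemma
\ref{escape} fails for the resonant vector $2\pi X$. If $t/\pi$ is irrational, then $T^n(\gen{\exp(tX)})\to\{e\}$, as in
Step 3 of the proof of Theorem \ref{main}.

The quotient $\C\rtimes(\R/2\pi\Z)$ satisfies only $(a)$. Its infinite discrete cyclic subgroups lie in $\C$ and are fixed
by $T$, so here only finite subgroups, such as those of Step 2, show that $T\notin\nc$. Finally, the universal cover of
$\SL(2,\R)$ satisfies only $(c)$.
\end{example}

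\end{document}
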